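\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cF}{{\cal F}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\on}{\operatorname}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\on{Im}}
\renewcommand{\Re}{\on{Re}}
\newtheorem{Th}{Theorem}
\newtheorem{Lm}{Lemma}
\newtheorem{Slm}{Sublemma}
\newtheorem{Pp}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem*{MTh}{Main Theorem}
\newtheorem*{MThg}{Main Theorem (arbitrary level)}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newcommand{\Step}[1]{\par\smallskip\noindent{\bf Step #1.}}

\begin{document}
\title{Cloning newforms in quantum polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent To a newform $f$ of level $N$ one associates a state $\ket f$ on
$O(\log N)$ qubits, whose amplitudes are the Hecke eigenvalues of $f$. We
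construct a quantum circuit of size $(\log N)^{O(1)}$, depending only on the level
and the weight, that sends $\ket f$ to $\ket f\ket f$ for every $f$ without complex
multiplication, with exponentially small error. For squarefree $N$ these states can
also be sampled and tested in polynomial time. This solves the three-copy problem
of Kane, Sharif and Silverberg for Hecke operators acting on $q$-expansions. It
also gives a candidate for quantum fire that needs no oracle and no cryptographic
setup, and it shows that the existence of a newform with prescribed eigenvalues is
a problem in clonableQMA. The proofs are unconditional.
\end{abstract}

\subsection{General introduction}

Any orthonormal family of states can be copied by some unitary operator. We are
concerned with the cost of doing so for the joint eigenvectors of commuting
operators on a space of exponentially large dimension $h$.

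Kane \cite{Ka} and Kane, Sharif and Silverberg \cite{KSS} based a quantum money
scheme on the expectation that this cost is high. Two copies of a random real
eigenvector are easy to make. Their Problem~3.1 asks for three, and they prove that
this takes $\Omega((h/\log h)^{1/3})$ queries when the operators are black boxes.
As explicit operators they propose the Hecke operators on $S_2(\Gamma_0(N))$, which
they model as random. For the purpose of computing they use the isomorphic system
of Brandt matrices.

Nehoran and Zhandry \cite{NZ} raised a question in the opposite direction. The
evident way to copy a state is to \emph{telegraph} it, that is, to extract a
classical description and then prepare the state twice. Are there states that can
be copied efficiently but cannot be telegraphed efficiently? A samplable family of
this kind is called \emph{quantum fire} \cite{BNZ}. Problems in QMA with
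efficiently clonable witnesses form the class clonableQMA \cite{NZ}.

Quantum fire exists relative to a unitary oracle \cite{NZ} and relative to a
classical oracle \cite{CGS}, and a classical oracle separates clonableQMA from QCMA
\cite{CCHY}. Casper, Nehoran and Sattath \cite{CNS} construct quantum fire without
oracles, assuming one-shot signatures. Bostanci, Nehoran and Zhandry
(\cite{BNZ}, Sect.~7) give a candidate from one-way homomorphisms. They point out
that it is already difficult to find states that are clonable without an oracle and
have no evident classical description, and they ask for other candidates.

We show that classical modular forms give such states. Let $\lambda_f(n)$ be the
normalized Hecke eigenvalues of a newform $f$ of level $N$, and let $X$ be a large
fixed power of $N$. Consider the unit vector
$$
\ket f\;=\;{\rm const}\cdot\!\!\sum_{X<n\le 2X,\;(n,N)=1}\lambda_f(n)\ket n .
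$$
We prove that the map
\begin{equation}\label{clone}
\ket f\longmapsto \ket f\ket f
\end{equation}
can be computed in quantum polynomial time. The algorithm never finds out which $f$
it was given. The Hecke operators can be applied efficiently to these states, so
the money scheme can be run on $q$-expansions, and (\ref{clone}) then forges every
note. Thus the black-box lower bound fails exponentially for Hecke operators in
this encoding.

There are two things that we do not prove. First, we do not break the encoding by
Brandt matrices, because we know no efficient passage between the two encodings.
Secondly, we show that the states $\ket f$ cannot be telegraphed only under the
hypothesis that an explicit problem about newforms is not in QCMA.

The algorithm combines two properties of $f$. Modularity lets us replace the
coefficients near $X$ by the coefficients near a much larger number.
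Multiplicativity lets us split this longer state into two shorter ones, by
factoring the index $n$. One of the two pieces is supported on integers without
small prime factors. The Rankin--Selberg method shows that this piece is almost
orthogonal to all the other newforms, and so it can be repaired.

Passing from one range of Fourier coefficients to another by modularity and the
discrete Fourier transform is the principle of Hejhal's classical algorithm
\cite{He}. Our version of it is an algorithmic form of the spectral large sieve
inequality \cite{DI}. Up to normalization, the adjoint of (\ref{clone}) is the
product for which the Hecke eigenforms are idempotents. Kontsevich \cite{Ko}
studied this product over function fields.

\subsection{Conventions and notation}

\noindent 0.2.1. Fix an even weight $k\ge 2$. All constants may depend on $k$.
We write $e(x)=e^{2\pi ix}$, $\tau$ for the divisor function and $\varphi$ for
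Euler's function. An integer is \emph{$Z$-rough} if all its prime factors exceed
$Z$. Integers are stored in binary. All our circuits are uniform: they can be
written down in time polynomial in their size.

\medskip\noindent 0.2.2. Let $B$ be a matrix whose rows and columns are indexed by
bit strings. A unitary circuit $U$ \emph{$\alpha$-encodes $B$ with error $\eps$} if
$\|B-\alpha U_0\|\le\eps$. Here $U_0$ is the block of $U$ in which the auxiliary
input and output qubits are zero, and $\|\cdot\|$ is the operator norm. We use the
following known facts. Statements in \cite{GSLW} are numbered as in the arXiv
version.

\begin{itemize}
\item[(E1)] Encodings can be multiplied, tensored and added. The numbers $\alpha$
are multiplied in the first two cases and added in the third
(\cite{GSLW}, Lemmas 52, 53).

\item[(E2)] Let $\sigma$ be an injective map defined on a set of strings, and let
$|\omega(x)|\le1$. Assume that membership in the domain, $\sigma$, $\sigma^{-1}$
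and $\omega$ are computable in polynomial time. Consider the matrix that sends
$\ket x$ to $\omega(x)\ket{\sigma(x)}$, and to zero outside the domain. It is
$1$-encoded with error $\eps$ in size polynomial in the length of the strings and
in $\log(1/\eps)$. The computations may use integer factorization \cite{Sh,BBBV}.

\item[(E3)] Let $B=\sum\sigma_iu_iv_i^*$ be a singular value decomposition with
$\sigma_i>0$, and let $U$ $\alpha$-encode $B$ with error $\eps\le\alpha$. Let
$0<\delta,\eps'<1/2$. With $d=O(\delta^{-1}\log(1/\eps'))$ calls to $U^{\pm1}$ one
obtains a $1$-encoding, with error $O(d\sqrt{\eps/\alpha}+\eps')$, of a matrix
$$
\sum\sigma'_iu_iv_i^*,\qquad |\sigma'_i|\le1,\qquad
\sigma_i'=1\ \mbox{ whenever }\ \sigma_i\ge\delta\alpha
$$
(\cite{GSLW}, Lemma 22 and Theorem 26; see \cite{Ha} for uniformity).

\item[(E4)] If $U$ $\alpha$-encodes a Hermitian matrix $H$ with error $\eps$, then
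the controlled operator $e^{iH}$ is implemented with error $O(\eps)$ by
$O(\alpha+\log(1/\eps))$ calls to $U^{\pm1}$ (\cite{GSLW}, Corollary 62).
\end{itemize}

\noindent 0.2.3. For $N\ge2$ let $\cF=\cF(N)$ be the set of normalized newforms
$f=\sum a_f(n)e(nz)$ of weight $k$ and trivial character whose level divides $N$.
One has $\#\cF\ll N^2$. Put
$$
\lambda_f(n)=a_f(n)\,n^{(1-k)/2}\ \mbox{ if }(n,N)=1,\qquad
\lambda_f(n)=0\ \mbox{ otherwise}.
$$
This function is real and multiplicative. If $N$ is squarefree, no $f\in\cF$ has
complex multiplication (CM). We use the following results.

\begin{itemize}
\item[(M1)] One has $|a_f(n)|\le\tau(n)n^{(k-1)/2}$, and the Satake parameters at
$p\nmid N$ have modulus one \cite{De}. The local parameters of $L(s,f\times g)$
and $L(s,\on{Sym}^2f)$ have modulus at most one at every prime.

\item[(M2)] For $f,g\in\cF$ the function $L(s,f\times g)$ is entire, except for a
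simple pole at $s=1$ when $f=g$. For $3/4\le\Re s\le2$ it satisfies the convexity
bound $(s-1)L(s,f\times g)\ll(N(1+|s|))^{O(1)}$ (\cite{IK}, Ch.~5).

\item[(M3)] If $f$ has no CM, then $L(1,\on{Sym}^2f)\gg1/\log N$
(\cite{HL} and its appendix).

\item[(M4)] Let $g$ run through an orthonormal basis of $S_k(\Gamma_0(N))$ for the
product $\langle g,g'\rangle=\int_{\Gamma_0(N)\backslash\HH}y^{k-2}g\,\overline{g'}\,dx\,dy$.
The \emph{Petersson matrix}
$$
\Delta(m,n)=\frac{\Gamma(k-1)}{(4\pi\sqrt{mn})^{k-1}}\sum_ga_g(m)\overline{a_g(n)}
$$
is given by
\begin{equation}\label{Pet}
\Delta(m,n)=\delta_{mn}+2\pi i^{-k}\sum_{c>0,\;N\mid c}\frac{S(m,n;c)}c\,
J_{k-1}\Big(\frac{4\pi\sqrt{mn}}c\Big)
\end{equation}
(\cite{IK}, Sect.~14.2; for $k=2$ see also \cite{Ra}, Ch.~5).
\end{itemize}

Write $\Delta^C(m,n)$ for the right side of (\ref{Pet}) with the sum restricted to
$c\le C$. Weil's bound $|S(m,n;c)|\le(m,n,c)^{1/2}c^{1/2}\tau(c)$ and the
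inequality $|J_{k-1}(x)|\le x$ give
\begin{equation}\label{Weil}
\Delta^C(m,n)\ll mn,\quad \Delta(m,n)-\Delta^C(m,n)\ll mn\,C^{-1/3},\quad
\Delta(1,1)=1+O(N^{-1}).
\end{equation}

\section{The states $\ket f_X$}

A \emph{window} is an interval $I=(X,X']$ with rational endpoints such that
$X\ge1/2$ and $2X\le X'\le4X$. Put $|I|=X'-X$, and let $\ell^2(I)$ be the span of
the $\ket n$ with $n\in I\cap\ZZ$. For $f\in\cF$ set
$$
v_I(f)=\sum_{n\in I}\lambda_f(n)\ket n,\qquad
c_f=\mathop{\rm Res}_{s=1}\sum_{n\ge1}\lambda_f(n)^2n^{-s}.
$$
We denote by $\ket f_X$ the vector $v_{(X,2X]}(f)$ divided by its norm. We will see
in Sect.~5.1 that this norm is nonzero in the range of $X$ that we use.

The space $S_k(\Gamma_0(N))$ is the orthogonal sum over $f\in\cF$ of the subspaces
spanned by the forms $f(dz)$. If $g$ lies in the subspace of $f$ and $(n,N)=1$,
then $a_g(n)=a_g(1)a_f(n)$. Choose an orthonormal basis of each subspace that
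contains $f/\langle f,f\rangle^{1/2}$. We get
\begin{equation}\label{spec}
\Delta(m,n)=\sum_{f\in\cF}w_f\,\lambda_f(m)\lambda_f(n)\quad\mbox{for }(mn,N)=1,
\qquad w_f\ge\frac{\Gamma(k-1)}{(4\pi)^{k-1}\langle f,f\rangle}.
\end{equation}

\begin{Lm}\label{Lm_c}
i) For all $f\in\cF$ one has $w_fc_f\gg(N\log N)^{-1}$, $\;w_f\ll1$ and
$c_f\gg(N\log N)^{-1}$.\\
ii) If $f$ has no CM, then $c_f\gg(\log N)^{-2}$.
\end{Lm}

\begin{proof}
Put $\nu=N/\varphi(N)$, so that $\nu\ll\log\log3N$. The volume $v$ of
$\Gamma_0(N)\backslash\HH$ is $O(N\nu)$. Unfolding the integral of $y^k|f|^2$
against the Eisenstein series gives Rankin's formula
$$
\mathop{\rm Res}_{s=1}\sum_na_f(n)^2n^{1-k-s}=\frac{(4\pi)^k\langle f,f\rangle}{\Gamma(k)\,v}.
$$
The left side is $c_f$ times the Euler factors at $p\mid N$. By (M1) each of these
factors is at most
\begin{equation}\label{euler}
\sum_{j\ge0}(j+1)^2p^{-j}\le(1-1/p)^{-4}.
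\end{equation}
Hence $w_fc_f\gg N^{-1}\nu^{-5}$. Also $w_f\le\Delta(1,1)\ll1$, and i) follows.

Let the superscript $(N)$ indicate that the Euler factors at $p\mid N$ are omitted.
Then $c_f=\nu^{-1}L^{(N)}(1,\on{Sym}^2f)/\zeta^{(N)}(2)$. By (M1) this is
$\gg\nu^{-4}L(1,\on{Sym}^2f)$, and (M3) gives ii).
\end{proof}

\section{Main results}

\noindent 2.1 \ We state the results first for squarefree level. A circuit is said
to send $\psi$ to $\psi'$ if it does so with all auxiliary qubits starting and
ending in the zero state.

\begin{MTh}
There are constants $A,\theta>0$ with the following property. Let $N\ge2$ be
squarefree, and let $X\ge N^A$ be a power of $2$. Then each of the following tasks
is performed by a quantum circuit with error $O(X^{-\theta})$.

\smallskip\noindent
i) {\rm (Cloning.)} One circuit of size $(\log X)^{O(1)}$ sends
$\sum_fx_f\ket f_X$ to $\sum_fx_f\ket f_X\ket f_X$ for every unit vector
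$(x_f)\in\CC^{\cF}$.

\smallskip\noindent
ii) {\rm (Sampling.)} If $N$ is large enough, a circuit of size $(\log X)^{O(1)}$
prepares $\sum_f\sqrt{p_f}\,\ket f_X$, where $(p_f)$ is a probability distribution
on $\cF$ with $p_f\ll(\log N)^5/N$.

\smallskip\noindent
iii) {\rm (Verification.)} A circuit of size $(\log X)^{O(1)}$ $1$-encodes the
orthogonal projector onto the span of the $\ket f_X$. For a prime $p\nmid N$ with
$p\le\sqrt X$, a circuit of size $(p\log X)^{O(1)}$ implements on this span the
controlled operator $\ket f_X\mapsto e^{i\lambda_f(p)}\ket f_X$.
\end{MTh}

No separation between the eigenvalues of different newforms is assumed.

For $k=2$ and $N$ prime, the operators in iii) are the operators
$e^{iT_p/\sqrt p}$ on $S_2(\Gamma_0(N))$ considered in \cite{KSS}. The case $r=3$
of the next statement solves Problem~3.1 of that paper for them.

\begin{Cor}\label{Cor_copies}
For $N$ and $X$ as in ii) and $r\ge1$, a circuit of size $r(\log X)^{O(1)}$
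outputs $r$ copies of one random newform. More precisely, its output is within
trace distance $O(rX^{-\theta})$ of
$\sum_fp_f\,(\ket f_X\langle f|_X)^{\otimes r}$.
\end{Cor}

Define the promise problem {\sc Newform} as follows. An instance consists of a
squarefree $N\ge2$ in binary, primes $p_1,\ldots,p_r\nmid N$ and an integer $D\ge1$
in unary, and rational numbers $t_1,\ldots,t_r$. One has to distinguish between
two cases:
\begin{itemize}
\item (yes) some $f\in\cF(N)$ satisfies $\max_j|\lambda_f(p_j)-t_j|\le1/D$;
\item (no) every $f\in\cF(N)$ satisfies $\max_j|\lambda_f(p_j)-t_j|\ge2/D$.
\end{itemize}

\begin{Cor}\label{Cor_QMA}
i) {\sc Newform} lies in {\rm clonableQMA}, with exponentially small errors in
completeness, soundness and cloning.\\
ii) Assume that {\sc Newform} is not in {\rm QCMA}. Then no polynomial time quantum
algorithm prepares every state $\ket f_X$, within trace distance $1/10$, from a
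classical description of length $(\log X)^{O(1)}$. In particular, this family of
states cannot be telegraphed efficiently.
\end{Cor}

\begin{Rem}
i) Part ii) of Corollary~\ref{Cor_QMA} concerns the worst case. Quantum fire
requires the same for a random $f$, and we leave this open.

\smallskip\noindent
ii) Let $k=2$, let $N$ be prime, and let $\psi_f$ be the unit eigenvector of the
Brandt matrices that corresponds to $f$. Suppose that an isometry $W$ with
$W\ket f_X\in\CC\psi_f$ could be implemented efficiently, up to negligible error.
Composing $W^{-1}$, our cloning circuit and $W\otimes W$ would then copy the notes
of \cite{KSS}. So the security of that scheme requires every such $W$ to be hard to
implement. A different reduction that compares Brandt coordinates with Fourier
coefficients is given in \cite{BDG}.
\end{Rem}

\medskip\noindent 2.2 \ For cloning and verification, the assumption on $N$ serves
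only to exclude complex multiplication. We prove these parts in the following form.

\begin{MThg}
For every $N\ge2$ part iii) holds, and part i) holds for all unit vectors $(x_f)$
supported on the forms without CM.
\end{MThg}

\medskip\noindent 2.3 \ The proof rests on two independent results. The first is a
circuit for the Petersson matrix.

\begin{Th}\label{Th_A}
Let $I=(X,X']$ and $J=(Y,Y']$ be windows, let $0<\eps\le1$, and put
$L=\log(16NXY/\eps)$. The matrix $(\Delta(m,n))_{m\in I,\,n\in J}$ is
$\alpha$-encoded with error $O(\eps)$, where
$$
\alpha\ll L\sqrt{(1+X/N)(1+Y/N)},
$$
by a circuit of size polynomial in $L$ and in the bit length of the endpoints.
\end{Th}

Up to the factor $L$, this $\alpha$ is the bound for the norm of the matrix given
by the large sieve. Any additional power of $N$ in $\alpha$ would make the cloning
circuit exponentially large.

The second result says that distinct newforms stay orthogonal on the rough
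numbers. Its proof needs no zero-free region.

\begin{Th}\label{Th_B}
There are constants $B>0$ and $0<\eta\le1/4$ such that the following holds for
$f,g\in\cF$ and $x>0$.

\smallskip\noindent
i) One has $c_f\ll N^B$ and
$\;\sum_{n\le x}\lambda_f(n)\lambda_g(n)=\delta_{fg}\,c_f\,x+O(N^Bx^{1-\eta})$.

\smallskip\noindent
ii) If $\log Z\ge1/\eta$, then
$$
\sum_{\substack{n\le x\\ n\ Z\text{-rough}}}\lambda_f(n)\lambda_g(n)
=\delta_{fg}\,\rho_f(Z)\,c_f\,x+O\big(N^B(\log Z)^{11}x^{1-1/\log Z}\big),
$$
where $(\log Z)^{-4}\ll\rho_f(Z)\le1$.
\end{Th}

Theorems~\ref{Th_A} and~\ref{Th_B} are proved in Sects.~3 and~4 respectively. They
are combined in Sect.~5, and the corollaries are deduced in Sect.~6.

\section{Encoding the Petersson matrix}

\noindent 3.1 \ {\it Sparse matrices}

\smallskip\noindent
We use the standard encoding of a sparse matrix (cf.~\cite{GSLW}, Lemma 48), in a
version that allows multiple edges. Consider a bipartite multigraph whose vertices
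are called rows and columns. An \emph{$s$-labelling at the rows} consists of an
injection, for each row, from the set of edges at this row into $\{1,\ldots,s\}$.
We require two polynomial time algorithms. One finds the label of an edge. The
other finds the edge from a row and a label, or reports that there is none.

\begin{Lm}\label{Lm_sparse}
Assume given an $s$-labelling at the rows and an $s'$-labelling at the columns,
where $s,s'$ are powers of $2$. Let the edges carry efficiently computable weights
of modulus at most $b$. Consider the matrix whose $(l,l')$ entry is the total
weight of the edges between $l$ and $l'$. It is $b\sqrt{ss'}$-encoded with error
$\eps b\sqrt{ss'}$, in size polynomial in the length of the data and in
$\log(1/\eps)$.
\end{Lm}

\begin{proof}
Adjoin to $\ket{l'}$ the uniform superposition of the $s'$ labels. By (E2), pass
from the pair (column, label) of an edge to its pair (row, label), multiplying by
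the weight divided by $b$. Project the new label onto the uniform superposition of
the $s$ labels. Each edge contributes its weight divided by $b\sqrt{ss'}$.
\end{proof}

\medskip\noindent 3.2 \ {\it The Bergman kernel on two horocycles}

\smallskip\noindent
Put $\Gamma=\Gamma_0(N)/\{\pm1\}$, and let $\Gamma_\infty$ be its subgroup of
translations. Write $(c,d)$ for the bottom row of $\gamma\in\Gamma$, normalized so
that $c>0$ or $(c,d)=(0,1)$. For $z,w\in\HH$ with imaginary parts $y,y'$ set
$$
u(z,w)=\frac{|z-\bar w|^2}{4yy'},\qquad
\kappa_\gamma(z,w)=\frac{i^k\,(4yy')^{k/2}}{(\gamma z-\bar w)^k\,(cz+d)^k}.
$$
The function $u$ is symmetric, invariant under $\on{SL}_2(\mathbb R)$, and at least
$1$. One has $|\kappa_\gamma(z,w)|=u(\gamma z,w)^{-k/2}$. Define
$$
K^C(z,w)=\sum_{\gamma\in\Gamma,\;c\le C}\kappa_\gamma(z,w).
$$

Let $y=1/X$ and $y'=1/Y$ with $X,Y\ge1/2$. For $\Im\zeta\ge y_0$ one has
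$\sum_{t\in\ZZ}|\zeta+t|^{-3/2}\ll1+y_0^{-3/2}$. Apply this first to the sum over a
coset $\Gamma_\infty\gamma$, and then to the sum over $d$. We obtain
\begin{equation}\label{conv}
\sum_{\gamma\in\Gamma,\;c\le C}u(\gamma z,w)^{-3/4}\ll C\,(XY)^{3/4}.
\end{equation}
In particular $K^C$ converges absolutely, also for $k=2$.

\begin{Lm}\label{Lm_kernel}
Put $\phi(t)=t^{(k-1)/2}e^{-2\pi t}$ and $b_k=(4\pi)^k/(k-1)!$. For real $x,x'$,
$$
K^C\Big(x+\frac iX,\;x'+\frac iY\Big)=\frac{b_k}{\sqrt{XY}}\sum_{m,n\ge1}
\phi\Big(\frac mX\Big)\phi\Big(\frac nY\Big)\Delta^C(m,n)\,e(mx-nx').
$$
\end{Lm}

\begin{proof}
Sum over each coset of $\Gamma_\infty$ by the Lipschitz formula
$$
\sum_{t\in\ZZ}\frac{i^k}{(\zeta+t)^k}=\frac{(2\pi)^k}{(k-1)!}\sum_{n\ge1}n^{k-1}e(n\zeta).
$$
This gives $K^C(z,w)=b_k(yy')^{k/2}\sum_nn^{k-1}P_n^C(z)\,e(-n\bar w)$, where
$$
P_n^C(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma,\;c\le C}(cz+d)^{-k}e(n\gamma z).
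$$
The Fourier expansion of a Poincar\'e series is computed separately for each $c$
(\cite{IK}, Lemma~14.2), and the sum with fixed $c$ converges absolutely for
$k\ge2$. The result is $P_n^C(z)=\sum_{m\ge1}(m/n)^{(k-1)/2}\Delta^C(m,n)e(mz)$.
Substituting it gives the lemma.
\end{proof}

\medskip\noindent 3.3 \ {\it Labelling the terms of the kernel}

\smallskip\noindent
Let $M\ge\max\{X,Y\}$ and $R\ge2$ be powers of $2$. For $0\le l,l'<M$ put
$$
z_l=\frac lM+\frac iX,\qquad w_{l'}=\frac{l'}M+\frac iY .
$$
Let $G_R$ be the multigraph that has one edge between the row $l$ and the column
$l'$ for each $\gamma\in\Gamma$ with $u(\gamma z_l,w_{l'})<R$.

\begin{Pp}\label{Pp_label}
The multigraph $G_R$ has an $s$-labelling at the rows and an $s'$-labelling at the
columns, with
$$
s\ll RM\Big(\frac1N+\frac1Y\Big),\qquad s'\ll RM\Big(\frac1N+\frac1X\Big).
$$
The algorithms run in time polynomial in the bit lengths of $N,M,R,X,Y$.
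\end{Pp}

We begin with the bottom rows.

\begin{Slm}\label{Slm}
Let $z\in\HH$ have rational coordinates, and let $T>0$ be rational. The coprime
pairs $(c,d)$ with $N\mid c$ and $|cz+d|^2/\Im z\le T$ can be numbered injectively
by positive integers at most $2+18T/N$. The numbering and its inverse are
computable in polynomial time.
\end{Slm}

\begin{proof}
The quadratic form $Q(c,d)=|cz+d|^2/\Im z$ has determinant $N^2$ on the lattice
$N\ZZ\oplus\ZZ$. Compute a Gauss reduced basis $e_1,e_2$ of this lattice and put
$Q_j=Q(e_j)$. Then $Q_1\le Q_2$, $\;Q_1Q_2\ge N^2$, and
$$
Q(n_1e_1+n_2e_2)\ge\tfrac12(n_1^2Q_1+n_2^2Q_2).
$$
So our pairs satisfy $|n_j|\le\sqrt{2T/Q_j}$. If $2T<Q_2$, then $n_2=0$, and
coprimality forces $n_1=\pm1$. Otherwise both bounds are at least $1$, and the box
that they define contains at most $9\cdot2T/\sqrt{Q_1Q_2}\le18T/N$ points. Number
the points of the box lexicographically.
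\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pp_label}]
Since $u(\gamma z,w)=u(\gamma^{-1}w,z)$, it suffices to treat the rows. Fix
$z=z_l$. Let $(l',\gamma)$ be an edge at $l$, and put $h=\Im\gamma z$. Then
\begin{equation}\label{near}
\Big(\Re\gamma z-\frac{l'}M\Big)^2+\Big(h+\frac1Y\Big)^2<\frac{4Rh}Y .
\end{equation}
It follows that $1/(4RY)<h<4R/Y$. We describe the edge by three data.

The first is the power of two $H$ with $H\le h<2H$. It satisfies
$1/(8RY)<H<4R/Y$.

The second is the number of the bottom row $(c,d)$ given by Sublemma~\ref{Slm} with
$T=1/H$. The sublemma applies because $|cz+d|^2/\Im z=1/h$.

For the third, let $\gamma_0\in\Gamma$ be the element with bottom row $(c,d)$
produced by Euclid's algorithm. Then $\gamma z=\gamma_0z-t$ for some $t\in\ZZ$. The
integer $r=l'+tM$ determines $l'$ and $t$. By (\ref{near}),
$$
|r-M\Re\gamma_0z|<M\sqrt{8RH/Y}.
$$
The third datum is the position of $r$ among the integers of this interval. As
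$M\sqrt{8RH/Y}\ge M/Y\ge1$, there are $O(M\sqrt{RH/Y})$ positions.

The three data determine the edge. From given data one computes $(l',\gamma)$ and
tests in polynomial time whether it is an edge with these data. There are
$O(\log R)$ values of $H$, and we reserve a block of labels for each of them. The
total number of labels is
$$
\ll\sum_H\Big(1+\frac1{HN}\Big)M\sqrt{\frac{RH}Y}
\ll M\sqrt{\frac RY}\Big(\sqrt{\frac RY}+\frac{\sqrt{RY}}N\Big)
=RM\Big(\frac1Y+\frac1N\Big). \qedhere
$$
\end{proof}

\medskip\noindent 3.4 \ {\it Proof of Theorem~\ref{Th_A}}

\smallskip\noindent
Let $P$ be the least power of $2$ with $P\ge16NXY/\eps$. Take $M=P^2$, $C=P^{12}$
and $R_0=P^{64}$. Let $\mathbf K$ be the $M\times M$ matrix $(K^C(z_l,w_{l'}))$.

\Step1 For $R=2,4,\ldots,R_0$ let $\mathbf K_R$ be the part of $\mathbf K$ coming
from the terms with $R/2\le u(\gamma z_l,w_{l'})<R$. These terms are edges of
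$G_R$, and they have modulus at most $2/R$ because $k\ge2$. Give the other edges of
$G_R$ the weight zero. By Lemma~\ref{Lm_sparse} and Proposition~\ref{Pp_label},
$\mathbf K_R$ is $\beta_R$-encoded with
$$
\beta_R\ll M\sqrt{(1/N+1/X)(1/N+1/Y)}.
$$
This bound does not depend on $R$, and there are $O(L)$ values of $R$. By (E1), the
matrix $M^{-1}\sqrt{XY}\sum_R\mathbf K_R$ is $\alpha$-encoded with error $P^{-2}$,
with $\alpha$ and the size as in the theorem.

By (\ref{conv}), the terms with $u\ge R_0$ contribute $O(R_0^{-1/4}CP)$ to each
entry of $\mathbf K$. Their contribution to the norm of
$M^{-1}\sqrt{XY}\,\mathbf K$ is therefore $O(R_0^{-1/4}CP^2)=O(P^{-2})$. So the
same circuit encodes $M^{-1}\sqrt{XY}\,\mathbf K$ with error $O(P^{-2})$.

\Step2 Conjugate by the quantum Fourier transform $F=(M^{-1/2}e(lm/M))_{l,m}$. By
Lemma~\ref{Lm_kernel}, the $(m,n)$ entry of $M^{-1}\sqrt{XY}\,F^*\mathbf KF$ is
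$$
b_k\sum_{\substack{m'\equiv m,\ n'\equiv n\ ({\rm mod}\ M)\\ m',n'\ge1}}
\phi(m'/X)\,\phi(n'/Y)\,\Delta^C(m',n').
$$
Keep only the rows $m\in I$ and the columns $n\in J$. Every term other than
$(m',n')=(m,n)$ has $m'/X\ge P$ or $n'/Y\ge P$. By (\ref{Weil}) these terms add up
to $O(P^{O(1)}e^{-P})$. Again by (\ref{Weil}), replacing $\Delta^C$ by $\Delta$
changes the matrix by $O(P^2C^{-1/3})=O(P^{-2})$ in norm.

Finally, $1/\phi$ is bounded on $[1,4]$. So (E2) removes the diagonal factors
$\phi(m/X)$ and $\phi(n/Y)$, at the cost of a constant factor in $\alpha$ and in
the error. \qed

\section{Rankin--Selberg sums over rough numbers}

\noindent 4.1 \ {\it Proof of Theorem~\ref{Th_B}, i)}

\smallskip\noindent
Put $h(n)=\lambda_f(n)\lambda_g(n)$ and $D(s)=\sum h(n)n^{-s}=\prod_pD_p(s)$. For
$p\mid N$ one has $D_p=1$. For $p\nmid N$ let $\alpha_1,\alpha_2$ and
$\beta_1,\beta_2$ be the Satake parameters of $f$ and $g$. The local
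Rankin--Selberg identity reads
\begin{equation}\label{local}
D_p(s)=(1-p^{-2s})\prod_{i,j}(1-\alpha_i\beta_jp^{-s})^{-1}.
\end{equation}
So $D(s)=L^{(N)}(s,f\times g)/\zeta^{(N)}(2s)$. By (M1) and (M2) there is an
integer $B\ge1$ such that
$$
(s-1)D(s)\ll(N(1+|s|))^B\qquad\mbox{for }\ 3/4\le\Re s\le2 .
$$
The residue of $D$ at $s=1$ is $\delta_{fg}c_f$. In particular $c_f\ll N^B$. This
proves i) for $x<1$, where the sum is empty.

Let $x\ge1$ and $0<\xi\le1$. Choose a smooth function $\omega$ with values in
$[0,1]$ that equals $1$ on $[0,1]$, vanishes beyond $1+\xi$, and satisfies
$\omega^{(j)}\ll_j\xi^{-j}$. Its Mellin transform is $O((\xi|s|)^{-B-2})$ in the
strip. Moving the contour to $\Re s=3/4$ gives
$$
\sum_nh(n)\,\omega(n/x)=\delta_{fg}\,c_f\,x\,(1+O(\xi))+O(N^B\xi^{-B-2}x^{3/4}).
$$
Put $\eta=1/(16(B+2))$ and $\xi=x^{-2\eta}$. The last error term is then
$O(N^Bx^{7/8})$. Since $|h(n)|\le\tau(n)^2\ll n^\eta$, the terms with $n>x$
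contribute $O((\xi x+1)x^\eta)=O(x^{1-\eta})$. \qed

\medskip\noindent 4.2 \ {\it Proof of Theorem~\ref{Th_B}, ii)}

\smallskip\noindent
We apply Rankin's trick. Put $\sigma=1-1/\log Z$, so that $1-\eta\le\sigma<1$. By
i) for $x\ge1$, and by $c_f\ll N^B$ for $x<1$,
\begin{equation}\label{allx}
\sum_{n\le x}h(n)=\delta_{fg}\,c_f\,x+O(N^Bx^\sigma)\qquad\mbox{for all }x>0 .
\end{equation}
Define $b(d)$ by $\sum_db(d)d^{-s}=\prod_{p\le Z}D_p(s)^{-1}$. The restriction of
$h$ to the $Z$-rough numbers is the Dirichlet convolution of $b$ and $h$. For
$p\le Z$ one has $p^{-\sigma}\le e/p$. So (\ref{local}) and Mertens' theorem give
$$
\sum_d\frac{|b(d)|}{d^\sigma}\le\prod_{p\le Z}\frac{(1+p^{-\sigma})^4}{1-p^{-2\sigma}}
\ll(\log Z)^{4e}\le(\log Z)^{11}.
$$
Using (\ref{allx}) with $x/d$ in place of $x$ for every $d\ge1$, we find
$$
\sum_{\substack{n\le x\\ n\ Z\text{-rough}}}h(n)=\sum_db(d)\sum_{m\le x/d}h(m)
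=\delta_{fg}\,c_f\,x\sum_d\frac{b(d)}d+O\big(N^B(\log Z)^{11}x^\sigma\big).
$$
For $f=g$ the last sum over $d$ is
$$
\rho_f(Z):=\prod_{p\le Z}\Big(\sum_{j\ge0}\lambda_f(p^j)^2p^{-j}\Big)^{-1}.
$$
By (\ref{euler}) it lies between $\prod_{p\le Z}(1-1/p)^4\gg(\log Z)^{-4}$ and $1$.
\qed

\section{Proof of the Main Theorem}

Let $N\ge2$, let $X=2^t\ge N^A$, and put $I=(X,2X]$. A circuit is
\emph{efficient} if it has size $(\log X)^{O(1)}$. A quantity is \emph{small} if it
is $O(X^{-\theta})$ for some $\theta>0$ that depends only on $k$. The square root
of a small quantity is small. So is its product with a fixed power of $N\log X$,
provided $A$ is large. We use these rules a bounded number of times, and choose $A$
accordingly. The sign $\approx$ means that the difference has small norm.

\medskip\noindent 5.1 \ {\it Changing the window}

\smallskip\noindent
Call a window \emph{admissible} if its left endpoint is at least $\sqrt X$ and its
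endpoints have bit length $O(t^2)$. For such a window $J$ define
$$
V_J:\CC^{\cF}\to\ell^2(J),\qquad V_J\,e_f=\frac{v_J(f)}{\sqrt{c_f|J|}},
$$
where $(e_f)$ is the standard basis. By Theorem~\ref{Th_B}, i) and
Lemma~\ref{Lm_c}, i), the entries of $V_J^*V_J-1$ are $O(N^{B+2}X^{-\eta/2})$.
Hence $V_J^*V_J\approx1$, and $V_J$ differs by a small amount from the isometry
$V_J(V_J^*V_J)^{-1/2}$. In particular $v_I(f)\ne0$, and the map
$e_f\mapsto\ket f_X$ is $\approx V_I$. Whenever we apply (E3) or (E4) below, we
first replace the $V_J$ by these isometries.

\begin{Pp}\label{Pp_window}
For admissible windows $J$ and $J'$, an efficient circuit $1$-encodes
$$
T_{J,J'}=V_J\,V_{J'}^*
$$
with small error.
\end{Pp}

\begin{proof}
Take the circuit of Theorem~\ref{Th_A} for $J$, $J'$ and $\eps=1/X$. By (E2), keep
only the rows and columns prime to $N$. By (\ref{spec}) the resulting matrix is
$$
\sum_fw_f\,v_J(f)\,v_{J'}(f)^*=\sqrt{|J||J'|}\;V_J\on{diag}(w_fc_f)\,V_{J'}^*.
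$$
Both left endpoints exceed $N$, so its normalization is
$\alpha\ll t^2\sqrt{|J||J'|}/N$. Therefore $V_J\on{diag}(Nw_fc_f)V_{J'}^*$ is
$O(t^2)$-encoded with small error. Its nonzero singular values are the numbers
$Nw_fc_f$, which are $\gg1/t$ by Lemma~\ref{Lm_c}. Apply (E3) with
$\delta\gg t^{-3}$ and $\eps'=1/X$.
\end{proof}

\medskip\noindent 5.2 \ {\it Cloning}

\smallskip\noindent
Put $Z=2X$ and $Y=X^{t+1}$. Then $Y^{1/\log Z}\ge X$. The windows
$$
J=(Y,2Y],\qquad K=(XY,4XY]
$$
are admissible, and $|K|=3XY$.

\Step1 Define $S:\ell^2(K)\to\ell^2(I)\otimes\ell^2(J)$ as follows. If $n=ab$ with
$a\in I$, $b\in J$ and $b$ $Z$-rough, put $S\ket n=\ket a\ket b$. If there is no
such factorization, put $S\ket n=0$.

Since $a\le Z$, the number $a$ is the part of $n$ composed of the primes up to $Z$.
So the factorization is unique, and $(a,b)=1$. It is found by factoring $n$. By
(E2), an efficient circuit $1$-encodes $S$ with small error.

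Every such product $ab$ lies in $K$, and $\lambda_f(ab)=\lambda_f(a)\lambda_f(b)$.
This gives the exact identity
\begin{equation}\label{split}
S\,V_K\,e_f=V_I\,e_f\otimes\frac{r(f)}{\sqrt{3Y}},\qquad
r(f)=\sum_{\substack{b\in J\\ b\ Z\text{-rough}}}\lambda_f(b)\ket b .
\end{equation}
The first factor is already a copy of the input.

\Step2 We repair the second factor. By Theorem~\ref{Th_B}, ii) and the choice of
$Y$, the coordinate of $V_J^*\,r(f)/\sqrt{3Y}$ at $e_g$ equals
$$
\frac1{Y\sqrt{3c_g}}\sum_{\substack{b\in J\\ b\ Z\text{-rough}}}\lambda_f(b)\lambda_g(b)
=\delta_{fg}\,\sigma_f+O\big(N^{B+1}t^{11}X^{-1}\big),\qquad
\sigma_f=\rho_f(Z)\sqrt{c_f/3}.
$$
Together with (\ref{split}) and $\#\cF\ll N^2$, this yields
\begin{equation}\label{svd}
(1\otimes T_{I,J})\,S\,T_{K,I}\;\approx\;
\sum_{f\in\cF}\sigma_f\,(V_Ie_f\otimes V_Ie_f)\,(V_Ie_f)^*.
\end{equation}

\Step3 By Proposition~\ref{Pp_window} and (E1), an efficient circuit $1$-encodes
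the left side of (\ref{svd}) with small error. The right side is a singular value
decomposition. If $f$ has no CM, then Theorem~\ref{Th_B}, ii) and
Lemma~\ref{Lm_c}, ii) give $\sigma_f\gg t^{-5}$.

Apply (E3) with $\delta\gg t^{-5}$ and $\eps'=1/X$. We get an efficient circuit $U$
whose block $U_0$ satisfies
$$
U_0\sum_fx_f\ket f_X\approx\sum_fx_f\ket f_X\ket f_X
$$
for all unit vectors $(x_f)$ supported on the forms without CM. Both sums have norm
$\approx1$, and $U$ is unitary. So the component of the output in which the
auxiliary qubits are not all zero is small. Part i) is proved, for arbitrary level.

\medskip\noindent 5.3 \ {\it Verification}

\smallskip\noindent
The projector onto the span of the $\ket f_X$ is $\approx T_{I,I}$, so
Proposition~\ref{Pp_window} gives the first assertion of iii).

Let $p\nmid N$ and $p\le\sqrt X$. The windows $pI$ and $p^{-1}I$ are admissible.
Define $E^-:\ell^2(pI)\to\ell^2(I)$ by $E^-\ket{pn}=\ket n$, and $E^-\ket m=0$ for
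$p\nmid m$. Define $E^+:\ell^2(p^{-1}I)\to\ell^2(I)$ by $E^+\ket n=\ket{pn}$. Both
are covered by (E2). The Hecke relation
$$
\lambda_f(p)\lambda_f(n)=\lambda_f(pn)+\lambda_f(n/p),
$$
in which the last term is zero for $p\nmid n$, says that
$$
p^{1/2}\,E^-\,T_{pI,\,I}+p^{-1/2}\,E^+\,T_{p^{-1}I,\,I}=V_I\on{diag}(\lambda_f(p))\,V_I^*.
$$
So this Hermitian matrix is $2\sqrt p$-encoded by an efficient circuit. To see that
the error is small, note that $E^-$ is preceded by the factor $p^{1/2}$, and
distinguish two cases. If $p\le X^{\theta_0}$ for a sufficiently small constant
$\theta_0>0$, this factor is absorbed by the errors of
Proposition~\ref{Pp_window}, and (E4) gives the required circuit. If
$p>X^{\theta_0}$, the permitted size $p^{O(1)}$ exceeds any prescribed fixed power
of $X$. In that case we compute the forms in $\cF$ classically by modular symbols
in time $X^{O(1)}$ (see \cite{St}), and decompose the desired unitary operator on
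$\ell^2(I)$ into gates directly. Part iii) follows, again for arbitrary level.

\medskip\noindent 5.4 \ {\it Sampling}

\smallskip\noindent
Now let $N$ be squarefree and large. Apply Theorem~\ref{Th_A} with $\eps=1/X$ to
the windows $I$ and $(1/2,1]$, and keep the rows prime to $N$. This encodes the
single column
$$
\sum_fw_f\,v_I(f)=\sqrt X\;V_I\,\chi,\qquad\chi=\sum_fw_f\sqrt{c_f}\;e_f,
$$
with $\alpha\ll t\sqrt{X/N}$. By (\ref{Weil}), $\sum_fw_f=\Delta(1,1)\ge1/2$. So
Lemma~\ref{Lm_c} gives
$$
\|\chi\|^2\ge\tfrac12\min_f(w_fc_f)\gg(N\log N)^{-1}.
$$
The only singular value of the column is thus $\gg t^{-2}\alpha$. By (E3), an
efficient circuit prepares $V_I\chi/\|\chi\|$ with small error. This is the state
in ii), with $p_f=w_f^2c_f/\|\chi\|^2$.

It remains to bound $p_f$. Since $p_f$ does not depend on $X$, we may take
$X\le2N^A$. The terms of (\ref{spec}) are positive semidefinite matrices, so
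Theorem~\ref{Th_A} with both windows equal to $I$ gives
$$
w_fc_fX\ll w_f\|v_I(f)\|^2\ll X(\log N)/N .
$$
With Lemma~\ref{Lm_c}, ii) we get
$p_f=(w_fc_f)^2/(c_f\|\chi\|^2)\ll(\log N)^5/N$. All parts of the Main Theorem are
now established. \qed

\section{Proof of Corollaries~\ref{Cor_copies} and~\ref{Cor_QMA}}

\noindent 6.1 \ {\it Many copies}

\smallskip\noindent
Prepare $\sum_f\sqrt{p_f}\ket f_X$ and apply the cloning circuit $r$ times. The
errors add up, and we obtain $\sum_f\sqrt{p_f}\ket f_X^{\otimes(r+1)}$ with error
$O(rX^{-\theta})$. The map $e_f\mapsto\ket f_X$ differs from an isometry by a small
amount. So discarding the last register leaves the mixed state of
Corollary~\ref{Cor_copies}, with an error of the same order. \qed

\medskip\noindent 6.2 \ {\it Clonable witnesses}

\smallskip\noindent
For an instance of {\sc Newform} of length $n$, take $X=2^t$ with $t$ a large
constant multiple of $n$. Then $X\ge N^A$, all $p_j\le\sqrt X$, and the errors in
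the Main Theorem are exponentially small in $n$.

The verifier runs the encoding of the projector on the witness, and rejects unless
the auxiliary qubits return to zero. For each $j$ it then applies phase estimation
to the operator of part iii) for $p_j$, with precision $1/(4D)$ and failure
probability $2^{-n}$. The phase determines $\lambda_f(p_j)$, because
$|\lambda_f(p_j)|\le2<\pi$. The verifier accepts if the $j$-th estimate is within
$3/(2D)$ of $t_j$ for every $j$. All this takes polynomial time.

In the yes case, the witness $\ket f_X$ is accepted except with exponentially small
probability, and part i) of the Main Theorem clones it. In the no case, every
$\ket f_X$ is rejected except with exponentially small probability. Up to small
errors these vectors form an orthonormal basis of the range of the projector, in
which all the measured operators are diagonal. The acceptance probability of any
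witness is therefore at most the maximum over these vectors, plus a small error.
This proves i).

For ii), suppose that such a preparation algorithm exists. The prover sends the
classical description of $\ket f_X$. The verifier prepares a state from it and runs
the test above. Completeness drops by at most $1/10$. Soundness is unchanged,
because it holds for every state. So {\sc Newform} would lie in QCMA. \qed

\end{document}
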